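\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathrm g}
\newcommand{\dd}{\mathrm d}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\title{Manifolds with many parallel Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
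\subjclass[2020]{53C20, 53C22, 53C24}

\begin{document}

\begin{abstract}
We classify complete Riemannian $n$-manifolds of rank at least $n-1$, in every dimension and with no curvature assumption. The universal covering is either the product of a surface with $\R^{n-2}$, or the quotient of $\R^{n+1}$ by a screw motion. We also study manifolds with finite volume and pointwise signed sectional curvatures. We show that their nullity distribution is parallel and that, in the real-analytic case, rank $k>n/2$ forces a Euclidean factor of dimension $2k-n$. Both the threshold and the dimension are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Rank rigidity theorems recover the global structure of a Riemannian manifold from infinitesimal flatness along its geodesics. They are well understood in nonpositive curvature, and much less so otherwise. In this paper, we study how large the rank must be, compared with the dimension, in order to impose rigidity beyond that setting.

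The \emph{rank} of a geodesic is the dimension of its space of parallel Jacobi fields, the velocity field included. The rank of a complete manifold $M$ is the minimum over all geodesics. Bettiol and Schmidt~\cite[Thm A]{BS} proved that a complete $3$-manifold has rank at least $2$ exactly when its universal covering is a product $N^2\times\R$. One might expect rank $n-1$ to characterize $N^2\times\R^{n-2}$ in dimension $n$. This is false for every $n\geq4$, but the exceptions can be listed. For a skew-symmetric $n\times n$ matrix $B$, consider the metric
\begin{equation}\label{eq:gB}
\g_B=|\dd x|^2-\frac{\ip{Bx}{\dd x}^2}{1+|Bx|^2}
\end{equation}
on $\R^n$. It is the quotient of Euclidean $\R^n\times\R$ by the screw motion $(x,z)\mapsto(e^{tB}x,z+t)$, so we call $(\R^n,\g_B)$ a \emph{screw quotient}.

Our main result is the following classification:

\begin{mainthm}\label{thm:A}
A complete Riemannian manifold $M$ of dimension $n\geq3$ has rank at least $n-1$ if and only if its universal covering $\widetilde M$ is isometric to one of:
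\begin{enumerate}
\item a product $N^2\times\R^{n-2}$, where $N^2$ is a surface;
\item a screw quotient $(\R^n,\g_B)$ with $\rk B\geq4$.
\end{enumerate}
If $M$ has finite volume, only {\rm(1)} occurs. If $n$ is odd, $\widetilde M$ always splits off a line.
\end{mainthm}

For $n=3$ the second family is empty, and we recover the theorem of \cite{BS}. In each even dimension $n\geq4$, an invertible $B$ gives an irreducible manifold with $\sec\geq0$ and rank $n-1$, the largest rank that a nonflat manifold can have.

The subject began with the theorem of Ballmann~\cite{Ba} and Burns and Spatzier~\cite{BuSp} on finite-volume manifolds with $\sec\leq0$, extended by Eberlein and Heber~\cite{EH} and by Watkins~\cite{Wa}. For $\sec\geq0$, Spatzier and Strake~\cite{SpSt} used Riemannian submersions to produce closed irreducible manifolds of higher rank that are not symmetric. Results free of curvature bounds are scarce. Molina and Olmos~\cite{MO} assume that geodesics lie in compact flats, and Lin~\cite{Lin} obtained spherical and hyperbolic analogues of \cite{BS}, again in dimension $3$. We know of no earlier extension of \cite{BS} to higher dimensions.

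To reach smaller ranks, we first examine a pointwise condition. The \emph{nullity} at $p$ is the subspace $\N_p=\{w\in T_pM:R(w,\cdot)=0\}$. Following \cite{BS}, we say that $M$ has \emph{pointwise signed sectional curvatures} if each point has either $\sec_p\geq0$ or $\sec_p\leq0$. The sign may depend on the point. This condition holds automatically in rank $n-1$.

\begin{mainthm}\label{thm:B}
Let $M$ be a complete Riemannian manifold with finite volume and pointwise signed sectional curvatures. Then $\N$ is parallel on the open set where its dimension takes the minimal value $\nu$. If $M$ is real-analytic, then $\widetilde M=N\times\R^\nu$.
\end{mainthm}

The first statement is due to Schmidt and Wolfson~\cite{SW} for $n=3$, and to Florit and Ziller~\cite{FZ} for $\nu=n-2$. Brooks~\cite{Br} treated $n=4$, $\nu=1$. For $n=3$, the second statement is \cite[Thm C]{BS}. The sign hypothesis cannot be dropped, because Di Scala, Olmos and Vittone~\cite{DOV2} constructed compact, locally irreducible, locally homogeneous manifolds with $\nu>0$.

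Our last result determines how much rank forces a Euclidean factor in this class.

\begin{mainthm}\label{thm:C}
Let $M$ be a complete real-analytic Riemannian $n$-manifold with finite volume and pointwise signed sectional curvatures. If $M$ has rank $k>n/2$, then its universal covering splits isometrically as $\widetilde M=N\times\R^{2k-n}$.
\end{mainthm}

In particular, \emph{a closed real-analytic $n$-manifold with $\sec\geq0$ and finite fundamental group has rank at most $n/2$}. When $\sec\leq0$ everywhere, Theorem~\ref{thm:C} follows from the classical results above. We believe it is new for $\sec\geq0$. The products $(S^2)^{n-k}\times T^{2k-n}$ show that $2k-n$ is optimal. At $k=n/2$, the method of \cite{SpSt} gives irreducible examples (Proposition~\ref{prop:cheeger}). The screw quotients show that finite volume is needed. We do not know whether Theorem~\ref{thm:C} holds without real-analyticity, or without the sign hypothesis.

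Theorems~\ref{thm:A} and~\ref{thm:C} rest on one observation. The failure of the parallel Jacobi fields to integrate to a flat is measured by vector fields $U$ along geodesics, and $|U|^2$ is always a polynomial of degree at most $2$. In rank $n-1$, a nonzero $U$ determines the curvature along the whole geodesic, and this identifies the screw quotients. In the setting of Theorem~\ref{thm:C}, recurrence forces $U=0$, so flats exist. When $2k>n$, two nearby flats through a point meet along a geodesic. The differential equation for $U$ reappears along this geodesic, and a second use of recurrence shows that it is tangent to the nullity. Theorem~\ref{thm:B} then gives the splitting.

Section~\ref{sec:prelim} collects notation and background. In Section~\ref{sec:structure} we derive the equations satisfied by the rank distribution, and in Section~\ref{sec:examples} we describe the examples. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}, respectively.

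\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,\g)$ is a complete connected smooth Riemannian $n$-manifold, $SM$ is its unit tangent bundle, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We write $\gamma_v(t)=\exp_p(tv)$ for $v\in T_pM$.

\begin{convention}
Tangent spaces along a geodesic are identified by parallel translation, and a prime denotes the covariant derivative along it. Adjoints are denoted by $*$.
\end{convention}

\subsection{Jacobi operator}
The \emph{Jacobi operator} of $v\in T_pM$ is the self-adjoint map $\J_v=R(\cdot,v)v$. The Jacobi operators along the geodesics issuing from $p$ determine $\dd\exp_p$ in parallel frames, and hence determine the tensor $\exp_p^*\g$ on all of $T_pM$.

\begin{lemma}\label{lem:sign}
Suppose $\sec_p\geq0$ or $\sec_p\leq0$. If $\ip{\J_vw}{w}=0$, then $\J_vw=0$. If $\J_w=0$, then $w\in\N_p$.
\end{lemma}

\begin{proof}
The first claim holds because $\J_v$ is semidefinite. If $\J_w=0$, it gives $R(w,x)x=0$ for all $x$. Then $\ip{R(w,x)y}{z}$ is alternating in $x,y,z$, so it vanishes by the first Bianchi identity.
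\end{proof}

\subsection{Rank}
For $v\neq0$, let $P_v=\bigcap_t\ker\J_{\gamma_v'(t)}$ be the space of parallel Jacobi fields along $\gamma_v$, and let $Q_v=P_v^\perp$. If $M$ has rank $k$, we call $v$ \emph{regular} when $\dim P_v=k$. The set $\Reg$ of regular vectors is invariant under the geodesic flow. At a regular vector, finitely many values of $t$ suffice to define $P_v$. Since the dimension cannot drop below $k$, the same values work nearby. Thus $\Reg$ is open and $P$ is smooth on $\Reg$.

If $M$ is real-analytic, so is $P$. In that case $P_v=\bigcap_j\ker(\nabla^j_{v,\dots,v}R)(\cdot,v)v$, so a real-analytic curve that meets $\Reg$ lies in $\Reg$ except at a discrete set of times.

\subsection{Nullity}\label{subsec:nullity}
Let $\Omega$ be the open set where $\dim\N$ is minimal. On $\Omega$, the distribution $\N$ is smooth and integrable, and its leaves are flat, totally geodesic and complete \cite{CK,Ma}. The \emph{splitting tensor} $S_wx=(\nabla_xw)^{\N^\perp}$, $w\in\N$, vanishes for $x\in\N$. Along $\gamma_w$ it satisfies $S'=-S^2$, see \cite[\S3]{FZ}. Hence
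\begin{equation}\label{eq:riccati}
S(s)=S_w(1+sS_w)^{-1},\qquad s\in\R,
\end{equation}
and $S_w$ has no nonzero real eigenvalue.

\subsection{Recurrence}
We need Poincar\'e recurrence for flows that are not known in advance to preserve volume. The idea of replacing invariance by a lower bound on the Jacobian appears in \cite[\S3]{FZ}.

\begin{lemma}\label{lem:rec}
Let $\Phi_s$ be a smooth flow on a manifold, $\mu$ a finite measure on a Borel subset $\Hh$, and $\mathcal A\subset\Hh$ a Borel set. Assume that:
\begin{enumerate}
\item for each $x\in\mathcal A$, we have $\Phi_sx\in\Hh$ for all but countably many $s$;
\item $\mu(\Hh\cap\Phi_sE)=\int_{E\cap\Phi_{-s}\Hh}j_s\,\dd\mu$ for Borel sets $E\subset\mathcal A$, where $j_s(x)^2$ is a nonzero polynomial in $s$ for each $x$.
\end{enumerate}
Let $f\colon\Hh\to\R$ be Borel, and suppose that for almost every $x\in\mathcal A$ the limit of $f(\Phi_sx)$ as $s\to\infty$ exists in $[-\infty,\infty]$. Then this limit equals $f(x)$ almost everywhere. The same holds as $s\to-\infty$.
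\end{lemma}

\begin{proof}
By Fubini's theorem, there is $\tau>0$ such that almost every $x\in\mathcal A$ has $\Phi_{i\tau}x\in\Hh$ for all integers $i\geq0$. Suppose the conclusion fails. Then there are disjoint intervals $I_1,I_2$, an integer $m\geq1$, and $E\subset\mathcal A$ with $\mu(E)>0$, such that $E\subset f^{-1}(I_1)$ and $\Phi_{i\tau}E\subset f^{-1}(I_2)$ for all $i\geq m$. The sets $\Phi_{im\tau}E$, $i\geq1$, are pairwise disjoint subsets of $\Hh$. Their total measure is $\int_E\sum_ij_{im\tau}\,\dd\mu=\infty$, a contradiction.
\end{proof}

In particular, if $f$ is polynomial or convex along orbits, then it is constant along almost every orbit starting in $\mathcal A$.

\section{Structure of the rank distribution}\label{sec:structure}

\subsection{First derivatives}
Let $v_\tau$ be a curve in $\Reg$ with $v_0=v\in T_pM$. Let $y$ be the initial velocity of its footpoint and $z$ its initial covariant derivative. If $w_\tau\in P_{v_\tau}$, then the $Q_v$-component of the covariant derivative of $w_\tau$ depends only on $w=w_0$, $y$ and $z$. We write it as
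\begin{equation}\label{eq:HC}
\Big(\frac{Dw}{\dd\tau}\Big)^{Q}=H_wy+C_wz.
\end{equation}
This defines endomorphisms $H_w$ and $C_w$ of $T_pM$, with image in $Q_v$, that depend linearly on $w\in P_v$. Set $T_w=R(v,\cdot)w$, so that $T_w^*=R(w,\cdot)v$. When $v$ and $w$ are fixed, we abbreviate $\J_v,H_w,C_w,T_w$ to $\J,H,C,T$.

\begin{lemma}\label{lem:first}
For $v\in\Reg$ and $w\in P_v$, we have
\begin{equation}\label{eq:T}
T=-\tfrac13(\J C+2C^*\J),\qquad \J_w=C^*\J C.
\end{equation}
Along $\gamma_v$, with $\pi$ the orthogonal projection onto $Q_v$, we have
\begin{equation}\label{eq:C}
H=-C',\qquad C''=\tfrac13\J C+\tfrac23\pi C^*\J-C\J,
\end{equation}
and the operator $\J C'-(T^*)'$ is self-adjoint.
\end{lemma}

\begin{proof}
Differentiating $R(w_\tau,v_\tau)v_\tau=0$ gives
\[
\J Cz=-R(w,z)v-R(w,v)z,\qquad \J Hy=-(\nabla_yR)(w,v)v.
\]
The first Bianchi identity gives $R(v,w)=T-T^*$, so $\J C=T-2T^*$. Together with its adjoint $C^*\J=T^*-2T$, this yields the formula for $T$. Applying the adjoint equation to $w$ gives $R(v,w)w=0$. Differentiate this last identity with $y=0$ and $Dw/\dd\tau=Cz$. The result is $\J_w+TC+(T-T^*)C=0$, that is, $\J_w=C^*\J C$.

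Let $J$ be the variation field of the geodesics $\gamma_{v_\tau}$, and extend each $w_\tau$ to be parallel along $\gamma_{v_\tau}$. Then $(Dw/\dd\tau)'=R(v,J)w$, and so $(HJ+CJ')'=\pi TJ$. Since $J$ and $J'$ are arbitrary at any given time, $H+C'=0$ and $H'-C\J=\pi T$. This proves \eqref{eq:C}. Finally, by the second Bianchi identity,
\[
(\nabla_wR)(y,v)v=(\nabla_yR)(w,v)v-(\nabla_vR)(w,y)v=\J C'y-(T^*)'y,
\]
and the left side is self-adjoint in $y$.
\end{proof}

\subsection{An overdetermined system}
The following system, for a vector field $U$ along a geodesic with Jacobi operator $\J$, will occur twice:
\begin{equation}\label{eq:U}
U''=\tfrac13\J U,\qquad U'''=-\J U'.
\end{equation}

\begin{proposition}\label{prop:U}
If $v\in\Reg$ and $u,w\in P_v$, then $U=C_wu$ solves \eqref{eq:U} along $\gamma_v$, and $R(w,u)v=-\tfrac23\J U$.
\end{proposition}

\begin{proof}
As $\J u=0$, the first equation follows from \eqref{eq:C}. From \eqref{eq:T} we get $Tu=-\frac13\J U$ and $R(w,u)v=T^*u=-\frac23\J U$. Now apply both sides of $\J C'-(T^*)'=(C')^*\J-T'$ to $u$. This gives $\J U'=-\frac13(\J U)'=-U'''$.
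\end{proof}

\begin{lemma}\label{lem:poly}
If $U$ solves \eqref{eq:U}, then $|U|^2$ is a polynomial of degree at most $2$. Suppose $M$ has pointwise signed sectional curvatures, and $U_1,\dots,U_l$ are solutions along a complete geodesic with $\sum|U_i|^2$ constant. Then $\sum|U_i'|^2$ is convex. If it is also constant, then $U_i'=0$ and $\J U_i=0$ for all $i$.
\end{lemma}

\begin{proof}
We have $(|U|^2)'''=2\ip{U}{U'''}+6\ip{U'}{U''}=-2\ip{U}{\J U'}+2\ip{U'}{\J U}=0$. If the sum of the nonnegative polynomials $|U_i|^2$ is constant, then each is constant. For $U=U_i$ this gives
\begin{equation}\label{eq:neg}
\ip{\J U}{U}=3\ip{U''}{U}=-3|U'|^2.
\end{equation}
So $\J\leq0$ wherever $U'\neq0$. Hence, at all times,
\[
(|U'|^2)''=2|U''|^2-2\ip{\J U'}{U'}\geq2|U''|^2.
\]
If $\sum|U_i'|^2$ is constant, then $U''=0$. Thus $\J U=0$, and $U'=0$ by \eqref{eq:neg}.
\end{proof}

\section{Irreducible manifolds with large rank}\label{sec:examples}

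For a skew-symmetric endomorphism $A$, define the algebraic curvature tensor
\begin{equation}\label{eq:RA}
R_A(x,y)z=2\ip{x}{Ay}Az+\ip{x}{Az}Ay-\ip{y}{Az}Ax.
\end{equation}
Its Jacobi operators are $3\ip{Av}{\cdot}Av$, and its nullity is $\ker A$.

\subsection{Screw quotients}
Let $X$ be a nowhere vanishing Killing field on $\R^{n+1}$, with linear part $\mathbf B$. After an isometry and a rescaling of $X$, we may write $X(x,z)=(Bx,1)$ with $B$ skew-symmetric. Each orbit meets $\R^n\times\{0\}$ exactly once, and the quotient metric is \eqref{eq:gB}. It is complete. The lines $(tv,0)$ are horizontal, so the exponential map of $\g_B$ at the origin is the identity of $\R^n$.

\begin{proposition}\label{prop:screw}
The screw quotient $(\R^n,\g_B)$ has $\sec\geq0$ and rank at least $n-1$. It splits off $\ker B$ as a Euclidean factor, and it is irreducible if $B$ is invertible.
\end{proposition}

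\begin{proof}
Let $x+tv$ be a horizontal line, and let $w$ be orthogonal to $X(x)$ and $\mathbf Bv$. Then $w$ is horizontal along the line, and the lines $x+\tau w+tv$ are all horizontal. So $w$ projects to a parallel Jacobi field, and the rank is at least $n-1$. By O'Neill's formula, $\ip{\J_vy}{y}=3\ip{\mathbf Bv}{y}^2/|X|^2$ for horizontal $y$. Hence $\sec\geq0$, and the only eigenvalue of $\J_v$ that can be nonzero is
\begin{equation}\label{eq:oneill}
3\,\frac{|\mathbf Bv|^2|X|^2-\ip{\mathbf Bv}{X}^2}{|X|^4}.
\end{equation}
The numerator is constant along the line, since there $X=X(x)+t\mathbf Bv$.

The splitting of $\ker B$ is visible in \eqref{eq:gB}. A product of two nonflat manifolds has rank at most $n-2$, so a reducible screw quotient has a flat factor. But the curvature tensor at the origin is $R_B$, whose nullity is $\ker B$.
\end{proof}

\subsection{Closed examples}
The next construction is an instance of the submersion method of Spatzier and Strake~\cite{SpSt}. We include it to show that Theorem~\ref{thm:C} is sharp.

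\begin{proposition}\label{prop:cheeger}
For each $k\geq2$, the manifold $(S^2)^k$ carries an irreducible real-analytic metric with $\sec\geq0$ and rank at least $k$.
\end{proposition}

\begin{proof}
Divide $(S^2)^k\times S^1$ by the free circle action that rotates all factors at once, and let $X$ be its generator. The quotient has $\sec\geq0$. Any horizontal geodesic lies in a $(k+1)$-dimensional flat, namely a product of great circles with $S^1$. By Clairaut's relation, the component of $X$ tangent to this flat is parallel. So the geodesic lies in a horizontal $k$-flat, and this projects to a $k$-flat.

At a fixed point of the rotation of $(S^2)^k$, O'Neill's formula shows that the curvature tensor is that of $(S^2)^k$ plus a positive multiple of $R_A$, where $A$ is the product complex structure. For $x,y$ tangent to different factors, $R(x,y)$ is therefore a nonzero multiple of $Ax\wedge Ay$. These elements generate $\mathfrak{so}(2k)$, so the holonomy is irreducible.
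\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

The products in (1) have rank at least $n-1$, and so do the screw quotients by Proposition~\ref{prop:screw}. Conversely, let $M$ have rank at least $n-1$. We may assume that $M$ is not flat, so that its rank is $n-1$.

All Jacobi operators of $M$ have rank at most one. By a theorem of Schmidt, Shankar and Spatzier~\cite[Thm 3]{SSS}, an algebraic curvature tensor with this property equals $\varepsilon R_A$ for some $\varepsilon=\pm1$ and some skew-symmetric $A$. Thus $R=\varepsilon R_A$ at each point. A vector $v$ with $Av\neq0$ is regular, with $Q_v=\R Av$. We distinguish two cases according to the rank of $A$.

\subsection{Points with $\rk A\geq4$}

\begin{lemma}\label{lem:kappa}
Suppose $\rk A\geq4$ at $p$. Then $\varepsilon=1$, and there is $b\in\im A$ such that, whenever $v\in T_pM$ and $Av\neq0$, the Jacobi operator along $\gamma_v$ acts on $Q_v$ as multiplication by
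\begin{equation}\label{eq:kappa}
\kappa_v(t)=\frac{3|Av|^2}{\big((1+t\ip bv)^2+t^2|Av|^2\big)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\rk A\geq4$, the form $\ip{\cdot}{A\,\cdot}$ does not vanish on the hyperplane $P_v=(Av)^\perp$. Choose $u,w\in P_v$ with $\ip{w}{Au}\neq0$. By \eqref{eq:RA}, $R(w,u)v\neq0$, so $U=C_wu$ is nonzero at $t=0$ by Proposition~\ref{prop:U}. Write $U(t)=\varphi(t)U(0)$, and let $\kappa_v(t)$ denote the eigenvalue on $Q_v$. Then $\varphi''=\kappa_v\varphi/3$, so $\varphi''(0)=\varepsilon|Av|^2\neq0$. By Lemma~\ref{lem:poly},
\[
\varphi(t)^2=(1+t\,b(v))^2+\varepsilon t^2|Av|^2,\qquad b(v):=\varphi'(0).
\]
This polynomial has nonzero discriminant and is nonnegative on $\R$. Therefore $\varepsilon=1$ and $\varphi>0$. It follows that $\kappa_v=3\varphi''/\varphi=3|Av|^2/\varphi^4$.

Differentiating at $t=0$ gives $(\nabla_vR)(\cdot,v)v=-4b(v)\J_v$. So $b(v)\ip{Av}{y}^2$ is a cubic polynomial in $v$ for each $y$. Two of the linear forms $\ip{Av}{y}$ are independent, so unique factorization shows that $b(v)=\ip bv$ for some vector $b$.

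If $b\notin\im A$, there is $v_0\in\ker A$ with $\ip{b}{v_0}=-1$. On the affine hyperplane $\ip bv=-1$ we have $\Ric(\gamma_v'(1),\gamma_v'(1))=\kappa_v(1)=3/|Av|^2$ whenever $Av\neq0$. This is unbounded near $v_0$, which is impossible as $M$ is complete.
\end{proof}

\begin{proposition}\label{prop:case2}
If $\rk A\geq4$ at some point $p$, then $\widetilde M$ is a screw quotient with $\rk B\geq4$, and $M$ has infinite volume.
\end{proposition}

\begin{proof}
Write $b=Ay$. On the Euclidean space $T_pM\oplus\R$, consider the Killing field
\[
X(x,z)=(Ax-zb,\;1+\ip bx).
\]
It has no zeros, because $\ip{X}{(y,1)}=1$. Its quotient is a screw quotient $(\R^n,\g_B)$ with $\rk B\geq\rk A$. Let $o$ be the image of $(0,0)$, and identify its tangent space with $T_pM$. Along the horizontal line $(tv,0)$, the expression \eqref{eq:oneill} equals \eqref{eq:kappa}, and the corresponding parallel eigenline is $\R Av$. Thus the Jacobi operators along corresponding geodesics from $p$ and $o$ agree when $Av\neq0$, and by continuity for all $v$. Hence $\exp_p^*\g=\exp_o^*\g_B$.

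Choose $x_0$ with $\exp_o(x_0)=0\in\R^n$. The origin has no conjugate points, so $\exp_o$ is nonsingular at $x_0$, and then so is $\exp_p$. Therefore a neighborhood of $q=\exp_p(x_0)$ is isometric to a neighborhood of the origin in $(\R^n,\g_B)$. In particular, at $q$ we may take $A=B$ and $b=0$. Repeating the argument at $q$ gives $\exp_q^*\g=\g_B$. So $\exp_q\colon(\R^n,\g_B)\to M$ is a local isometry from a complete manifold, and hence is the universal covering.

By \eqref{eq:kappa}, there is an open set of unit vectors $v$ for which $\Ric(\gamma_v',\gamma_v')$ is positive at $t=0$ and tends to $0$. Poincar\'e recurrence excludes this in finite volume.
\end{proof}

\subsection{Parallel distribution}
Assume now that $\rk A\leq2$ everywhere. Then $\Omega$ is the set of nonflat points, and $\N=\ker A$ has dimension $n-2$ on $\Omega$. A vector $v$ is regular exactly when $A\gamma_v'(t)\neq0$ for some $t$.

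\begin{lemma}\label{lem:L}
The distribution $\N$ is parallel on $\Omega$. For $v\in\Reg$, let $L_v$ be the parallel translate along $\gamma_v$ of $\N_q$, where $q\in\Omega$ is any point of $\gamma_v$. Then $L_v$ does not depend on $q$, it lies in the nullity at every point of $\gamma_v$, and it is parallel along every curve in $\Reg$.
\end{lemma}

\begin{proof}
Let $w$ be a local section of $\N$ on $\Omega$, and let $0\neq v\in\N^\perp$. Along $\gamma_v$, the field $w$ is orthogonal to the parallel line $Q_v=\R A\gamma_v'$. So $\ip{S_wv}{Av}=0$, which says that $v$ is an eigenvector of $S_w$ in the plane $\N^\perp$. By \S\ref{subsec:nullity}, $S_w=0$. Thus $\N$ is parallel on $\Omega$.

Let $v\in\Reg$, choose $q=\gamma_v(t_0)$ with $A\gamma_v'(t_0)\neq0$, and let $w\in\N_q$. Near $\gamma_v'(t_0)$, the parallel distribution $\N$ is contained in $P$. Hence $C_w=0$ for $t$ near $t_0$. The linear equation \eqref{eq:C} gives $C_w=0$ along all of $\gamma_v$. By \eqref{eq:T}, $\J_w=0$, so $w$ stays in the nullity. This proves the first two claims about $L_v$.

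Finally, let $w_\tau\in L_{v_\tau}$ be parallel along the geodesics $\gamma_{v_\tau}$, and let $J$ be their variation field. Then $(Dw/\dd\tau)'=R(v,J)w=0$. Since $Dw/\dd\tau\in\N_q$ at time $t_0$, it lies in $L_v$ at all times.
\end{proof}

The next step uses the flat pages of the open book decomposition of \cite{BS}.

\begin{lemma}\label{lem:page}
Let $v\in\Reg$. Every $u\in P_v\setminus L_v$ is regular, and $Q_u=Q_v$.
\end{lemma}

\begin{proof}
Choose $q=\gamma_v(t_0)$ with $A\gamma_v'(t_0)\neq0$, and regard $P=P_v$ as a hyperplane of $T_qM$ containing $\N_q$. Each $x\in P\setminus\N_q$ has $P_x=P$. Therefore the differential of $f=\exp_q|_P$ is parallel translation along rays, first for such $x$ and then everywhere by continuity. In particular, $f$ is an isometric immersion.

By Lemma~\ref{lem:L} and continuity, $\dd f(\N_q)$ lies in the nullity everywhere. As $\N_q$ has codimension one in $P$, we get $R(\dd f(\cdot),\dd f(\cdot))=0$. So the pullback of $TM$ to $P$ is flat, and radial parallel translation produces parallel sections. Thus $f$ is totally geodesic.

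The geodesic $\gamma_u$ is the image of a line in $P$ that is not parallel to $\N_q$. This line meets $\N_q$. Since $f(\N_q)$ is a nullity leaf in $\Omega$, the geodesic $\gamma_u$ reaches a point of $\Omega$ at which $\N=\dd f(\N_q)$ and $\gamma_u'\notin\N$. There, $A\gamma_u'$ is nonzero and orthogonal to both $\N$ and $\gamma_u'$, so it is normal to $f$. Hence $Q_u$ is the normal line of $f$, which is $Q_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\rk A\geq4$ somewhere, Proposition~\ref{prop:case2} applies. Otherwise, we claim that $L_v$ depends only on the footpoint of $v$.

Suppose that $v_1,v_2\in\Reg\cap T_pM$ give distinct planes $\sigma_i=L_{v_i}^\perp$. The line $Q_{v_i}$ is the line in $\sigma_i$ orthogonal to $v_i$, and $L$ is locally constant on $\Reg\cap T_pM$. After perturbing $v_1$ and $v_2$, we may therefore assume that $Q_{v_1}\not\subset\sigma_2$ and $Q_{v_2}\not\subset\sigma_1$. Then $P_{v_1}\cap P_{v_2}$ has dimension $n-2$ and differs from both $L_{v_1}$ and $L_{v_2}$. So it contains a vector $u$ that lies in neither. Lemma~\ref{lem:page} gives $Q_{v_1}=Q_u=Q_{v_2}$, a contradiction. This proves the claim.

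Every point of $M$ is the footpoint of a regular vector. This is clear on $\Omega$. A geodesic from $p\notin\Omega$ to a point of $\Omega$ cannot arrive tangent to $\N$, because the nullity leaves are complete in $\Omega$; so it is regular. Hence $L$ is a parallel distribution on $M$ of dimension $n-2$, contained in the nullity. The de Rham theorem gives $\widetilde M=N^2\times\R^{n-2}$.

The statement on finite volume follows from Proposition~\ref{prop:case2}. If $n$ is odd, then $\ker B\neq0$, and Proposition~\ref{prop:screw} provides a Euclidean factor.
\end{proof}

\section{Finite volume and Theorem~\ref{thm:B}}\label{sec:B}

Assume that $M$ has finite volume and $\nu>0$. We work on $\Omega$.

\begin{lemma}\label{lem:rational}
Let $D$ be a smooth tensor field on $\Omega$ that is a rational function of arc length along each geodesic tangent to $\N$. Then $\nabla_wD=0$ for all $w\in\N$.
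\end{lemma}

\begin{proof}
The geodesic flow preserves the unit sphere bundle of $\N$, which has finite volume. A tangent vector to this bundle corresponds to a Jacobi field $y+s(S_wy+\xi)$ along $\gamma_w$, with $\xi\in\N\cap w^\perp$. So the Jacobian of the flow is $|\det(1+sS_w)|$, and Lemma~\ref{lem:rec} applies. For $f=|D|^2$, it shows that the rational function $D$ has a finite limit along almost every orbit. Then $D'\to0$ along these orbits. For $f=|\nabla_wD|^2$, the lemma now gives $\nabla_wD=0$ almost everywhere, and hence everywhere.
\end{proof}

\begin{lemma}\label{lem:induct}
Let $D$ be a smooth tensor field on $\Omega$ with $\nabla_wD=0$ for all $w\in\N$. Then $\nabla_w(\nabla D)=0$ and $\nabla_{S_wx}D=0$ for all $w\in\N$ and all $x$.
\end{lemma}

\begin{proof}
Since $R(w,x)=0$, we have $\nabla^2_{w,x}D=\nabla^2_{x,w}D=-\nabla_{S_wx}D$. By \eqref{eq:riccati}, it follows that $\nabla D$ is given along $\gamma_w$ by $(\nabla D)(0)\circ(1+sS_w)^{-1}$, where the composition is in the direction of differentiation. Now apply Lemma~\ref{lem:rational}.
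\end{proof}

For homogeneous spaces, Di Scala, Olmos and Vittone~\cite{DOV1} found that the covariant derivatives of the nullity produce vectors with vanishing Jacobi operator. We show that finite volume has the same effect.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Along $\gamma_w$, $w\in\N$, the second Bianchi identity reads $R'(x,y)=-R(Sx,y)-R(x,Sy)$. So $R(x,y)$ equals $R(0)\big((1+sS_w)^{-1}x,(1+sS_w)^{-1}y\big)$, which is rational in $s$. Lemma~\ref{lem:rational} gives
\begin{equation}\label{eq:RS}
R(S_wx,y)+R(x,S_wy)=0.
\end{equation}

Let $\Pi$ be the orthogonal projection onto $\N$, and let $Y=S_wx_0$ for local vector fields $w\in\N$ and $x_0$. We have $\nabla_w\Pi=0$ because the leaves are totally geodesic. By Lemma~\ref{lem:induct} and induction, $\nabla_Y(\nabla^j\Pi)=0$ for all $j\geq0$. Curvature endomorphisms commute with $\Pi$, so $\nabla^2\Pi$ is symmetric. Differentiating $\nabla^2_{Y,Y}\Pi=0$ therefore gives $\nabla^3_{x,Y,Y}\Pi=0$. Also $\nabla^3_{Y,x,Y}\Pi=0$. With $z=R(x,Y)Y$, the Ricci identity yields
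\[
0=\nabla^3_{x,Y,Y}\Pi-\nabla^3_{Y,x,Y}\Pi=[R(x,Y),\nabla_Y\Pi]-\nabla_z\Pi=-\nabla_z\Pi.
\]
Hence $S_wz=0$. By \eqref{eq:RS}, $R(Y,z)=-R(x_0,S_wz)=0$, and so
\[
|z|^2=\ip{R(x,Y)Y}{z}=\ip{R(Y,z)x}{Y}=0.
\]
Thus $\J_Y=0$. By Lemma~\ref{lem:sign}, $Y\in\N$. But $Y\perp\N$, so $Y=0$. This shows that $S=0$, that is, $\N$ is parallel on $\Omega$.

At $p\in\Omega$, the curvature tensor and all its covariant derivatives now annihilate $\N_p$. If $M$ is real-analytic, they span the holonomy algebra \cite[Ch.~II, \S10 and Ch.~III, \S9]{KN}. So the holonomy group of $\widetilde M$ fixes $\N_p$ pointwise, and the de Rham theorem gives $\widetilde M=N\times\R^\nu$.
\end{proof}

\section{Real-analyticity and Theorem~\ref{thm:C}}\label{sec:C}

In this section, $M$ satisfies the hypotheses of Theorem~\ref{thm:C} and is not flat. By Theorem~\ref{thm:B}, it suffices to prove that $\nu\geq2k-n$.

\subsection{Totally geodesic flats}
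For $\sec\leq0$, the existence of flats goes back to Ballmann, Brin and Eberlein~\cite{BBE}. Here it follows from Lemma~\ref{lem:poly}.

\begin{proposition}\label{prop:flats}
Let $v\in\Reg\cap T_pM$ and $w\in P_v$. Then $C_w$ and $H_w$ vanish on $P_v$, and $\tr H_w=0$. Moreover, $\exp_p\colon P_v\to M$ is a totally geodesic isometric immersion.
\end{proposition}

\begin{proof}
Let $\{w_i\}$ be an orthonormal basis of $P_v$, and set $U_{ij}=C_{w_i}w_j$. The sums $\sum|U_{ij}|^2$ and $\sum|U_{ij}'|^2$ define continuous functions on $\Reg\cap SM$. We apply Lemma~\ref{lem:rec} to the geodesic flow, together with Proposition~\ref{prop:U} and Lemma~\ref{lem:poly}. The first sum is polynomial along orbits, hence constant. The second is then convex, hence constant. So each $U_{ij}\in Q_v$ is a parallel Jacobi field, which means $U_{ij}=0$. Thus $C_w$ and $H_w=-C_w'$ vanish on $P_v$.

By \eqref{eq:C}, $(\tr C_w)''=0$. So $\sum(\tr C_{w_i})^2$ is polynomial along orbits, hence constant, and $\tr H_w=-(\tr C_w)'=0$.

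By \eqref{eq:HC}, $P$ is parallel along any curve in $\Reg$ whose components $y$ and $z$ lie in $P$. In particular, $P$ is an autoparallel distribution on $\Reg\cap T_pM$, so $P_x=P_v$ for $x\in P_v$ near $v$. At such $x$, the differential of $\exp_p|_{P_v}$ is parallel translation along $\gamma_x$, and its image is $P_{\gamma_x'(1)}$. As $x$ moves in $P_v$, the vector $\gamma_x'(1)$ moves along curves of the kind just described. So the immersion is isometric and totally geodesic near $v$. By analyticity, this holds on all of $P_v$.
\end{proof}

Fix $v\in\Reg$, and let $F\colon P_v\to M$ be this flat. We regard vectors $u,w\in P=P_v$, including $v$ itself, as parallel fields along $F$, and we denote the normal bundle by $Q$. Wherever the field $v$ is regular, $P$ and $Q$ agree with $P_v$ and $Q_v$.

A variation of $v$ gives a variation of $F$ through flats. The normal component $J$ of its variation field satisfies
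\begin{equation}\label{eq:J2}
\nabla_u\nabla_wJ=R(u,J)w\qquad(u,w\in P).
\end{equation}
By \eqref{eq:HC}, wherever $v$ is regular it also satisfies
\begin{equation}\label{eq:J1}
\nabla_wJ=H_wJ+C_w\nabla_vJ.
\end{equation}
These fields form a vector space $\V$, and $J\mapsto(J,\nabla_vJ)$ identifies $\V$ with $Q\oplus Q$ at the origin.

\begin{lemma}\label{lem:V}
The map $J\mapsto(J(x),\nabla_vJ(x))$ has constant determinant in parallel orthonormal frames along rays. Hence $C_w$ and $H_w$ extend analytically to all of $F$ so that \eqref{eq:J1} holds. Moreover,
\begin{equation}\label{eq:burgers}
\nabla_uC_w=-H_wC_u,
\end{equation}
and $\ip{J}{\nabla_v\tilde J}-\ip{\nabla_vJ}{\tilde J}$ is an affine function on $F$ for all $J,\tilde J\in\V$.
\end{lemma}

\begin{proof}
In the direction $w$, the pair $(J,\nabla_vJ)$ solves the linear system given by \eqref{eq:J1} and \eqref{eq:J2}, whose trace is $\tr H_w=0$. So the determinant is constant near the origin, and then everywhere by analyticity. To obtain \eqref{eq:burgers}, differentiate \eqref{eq:J1} in the direction $u$ at a zero of $J$, and use \eqref{eq:J2}. Finally, the $1$-form $\beta(u)=\ip{J}{\nabla_u\tilde J}-\ip{\nabla_uJ}{\tilde J}$ satisfies $(\nabla_u\beta)(u)=0$ by \eqref{eq:J2}. It is thus a Killing form on Euclidean space, so its coefficients are affine.
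\end{proof}

\subsection{Intersections of flats}
For $v\in\Reg$ and $e\in Q_v$, consider the linear map
\[
E_e\colon P_v\to Q_v,\qquad E_e(u)=C_ue.
\]
Its kernel is, to first order, the intersection of $P_v$ with $P_{v+\tau e}$. Let $r\leq n-k$ be the maximal rank of $E_e$ over all pairs $(v,e)$. Let $\widehat\Hh$ be the analytic manifold of triples $(v,e,w)$ such that $v\in\Reg$ and $w\in\ker E_e$ are unit vectors and $\rk E_e=r$. For such a triple,
\begin{equation}\label{eq:count}
\dim\ker E_e=k-r\geq2k-n>0.
\end{equation}

Fix $(v,e,w)\in\widehat\Hh$. From here on, $s$ is the parameter of the geodesic $\gamma_w$ in the flat $F$, and primes denote derivatives in $s$. We write $C=C_w$, $H=H_w$, and $I(s)=\im C(s)$. By \eqref{eq:burgers}, $C'=-HC$. So $\ker C$ is parallel and $C$ has constant rank.

\begin{lemma}\label{lem:W}
Extend $e$ to be parallel along $\gamma_w$. Then $(v,e,w)$ remains in $\widehat\Hh$ whenever $v$ is regular. The orthogonal projection $\varpi(s)$ onto $I(s)$ is a rational function of $s$, and $\J_w$ vanishes on $I(s)$.
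\end{lemma}

\begin{proof}
Let $J\in\V$ have $J=0$ and $\nabla_vJ=e$ at the origin. Then $\nabla_wJ=Ce=0$ there, so $J$ vanishes along $\gamma_w$. By \eqref{eq:J2}, the fields $\nabla_vJ=e$ and $\nabla_uJ=C_ue$ are parallel along $\gamma_w$. This proves the first claim, and shows that $W=\im E_e$ is parallel. Along $\gamma_w$, we also have
\[
-\J_w\nabla_uJ=\nabla_u\nabla_w\nabla_wJ=\nabla_w\big(R(u,J)w\big)+R(u,w)\nabla_wJ=0.
\]
Thus $\J_wW=0$.

If a family of linear maps has maximal rank at some parameter, then its derivative there sends the kernel into the image. Applied to variations of $e$, this gives $I\subset W$. Applied to a variation of the base point in the direction $u\in P$, with $e$ parallel, it gives $(\nabla_uC)e\in W$. By \eqref{eq:burgers}, this says $HW\subset W$. Both inclusions hold at regular times, and so for all $s$ by continuity.

Consequently, a field $J\in\V$ that lies in $W$ at one point of $\gamma_w$ has $J'\in W$ there. It therefore has the form $a_0+sa_1$ along $\gamma_w$, with $a_0,a_1\in W$. The pairs $(a_0,a_1)$ that occur form a fixed subspace $\Lambda\subset W\oplus W$. By \eqref{eq:J1},
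\[
I(s)=\{a\in W:(-sa,a)\in\Lambda\}.
\]
This is the kernel of a matrix of constant rank that is affine in $s$. So $\varpi(s)$ is rational.
\end{proof}

We now come to the second occurrence of \eqref{eq:U}.

\begin{lemma}\label{lem:G}
Suppose that $I$ is parallel along $\gamma_w$, and let $G\colon I\to(\ker C)^\perp$ be the inverse of $C$. For each parallel field $a\in I$, the field $Ga$ solves \eqref{eq:U} along $\gamma_w$, with Jacobi operator $\J_w$.
\end{lemma}

\begin{proof}
Since $C'=-HC$, we have $HI\subset I$. So, by \eqref{eq:J1} and $\J_wa=0$, there are $J_1,J_2\in\V$ with $J_1=a$ and $J_2=sa$ along $\gamma_w$. Set $b=\nabla_vJ_2-s\nabla_vJ_1$. From \eqref{eq:J1} we get $Cb=a$. From \eqref{eq:J2} and \eqref{eq:T} we get
\[
b''=-R(w,a)v=\tfrac13C^*\J_va+\tfrac23\J_vCa.
\]
Now $\ip{\J_vCa}{Ca}=\ip{\J_wa}{a}=0$, so $\J_vCa=0$ by Lemma~\ref{lem:sign}. Hence $b''=\frac13C^*\J_vCb=\frac13\J_wb$.

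For any $J\in\V$, the functions $\beta_i=\ip{J}{\nabla_vJ_i}-\ip{\nabla_vJ}{J_i}$ are affine in $s$ by Lemma~\ref{lem:V}. So $\ip Jb=\beta_2-s\beta_1$ has degree at most $2$. Using $J''=-\J_wJ$ and $\J_wb=3b''$, we compute
\[
0=\ip Jb'''=-2\ip{J}{b'''+\J_wb'}.
\]
As $J$ takes arbitrary values in $Q$, the field $b$ solves \eqref{eq:U}. Finally, $Ga$ is the component of $b$ orthogonal to $\ker C$. This subspace is parallel and is annihilated by $\J_w=C^*\J_vC$, so $Ga$ solves \eqref{eq:U} as well.
\end{proof}

\subsection{Recurrence along intersections}
On the manifold of pairs $(v,w)$ of unit vectors with a common footpoint, let $\Phi_s$ be the flow given by parallel translation along $\gamma_w$. Let $\Hh$ be the image of $\widehat\Hh$ under $(v,e,w)\mapsto(v,w)$. This map has maximal rank $2n-1+d$ for some $d\geq0$, because $\widehat\Hh$ submerses to $SM$. Choose a nonempty open set $\mathcal U\subset\widehat\Hh$ on which this maximal rank is attained and $\rk C_w$ is constant. Take $\mathcal U$ small enough that its image $\mathcal A$ is an embedded submanifold.

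The set $\Hh$ is a countable union of submanifolds. For Borel sets $E\subset\Hh$, define
\[
\mu(E)=\int_{SM}\operatorname{vol}_d\{w:(v,w)\in E\}\,\dd v,
\]
where $\operatorname{vol}_d$ is $d$-dimensional Hausdorff measure and $\dd v$ is Liouville measure. On $\mathcal A$, this is a smooth positive density.

\begin{lemma}\label{lem:mu}
The flow $\Phi_s$, the measure $\mu$ and the sets $\mathcal A\subset\Hh$ satisfy the hypotheses of Lemma~\ref{lem:rec}.
\end{lemma}

\begin{proof}
The fibers of $\Hh\to SM$ are semialgebraic subsets of the unit sphere, of dimension at most $d$. In orthonormal frames they belong to a single semialgebraic family, parametrized by the coefficients of the bilinear map $(w,e)\mapsto C_we$. By the Cauchy--Crofton formula, such sets have uniformly bounded $d$-volume \cite[Ch.~5]{YC}. As $M$ has finite volume, $\mu$ is finite. Hypothesis (1) follows from Lemma~\ref{lem:W}, since $v$ is regular along $\gamma_w$ except at a discrete set of times.

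For (2), write a tangent vector to $\mathcal A$ as $(y,z,\zeta)$, where $y$ is the velocity of the footpoint, and $z,\zeta$ are the covariant derivatives of $v,w$. Under $\dd\Phi_s$, it evolves by
\[
y'=\zeta,\qquad z'=R(w,y)v,\qquad\zeta'=-\J_wy.
\]
By the coarea formula, the density of $\mu$ on $\Phi_s\mathcal A$, evaluated on a multivector of top degree, is the norm of its contraction with the Liouville volume form in $(y,z)$. This contraction is a $d$-vector in the $\zeta$ directions.

Since $w\in P_v$ on $\mathcal A$, we have $\zeta^Q=Hy+Cz$. So $(y^Q,z^Q)$ evolves as $(J,\nabla_vJ)$ for some $J\in\V$, and this part has determinant one by Lemma~\ref{lem:V}. The tangent vectors with $y^Q=z^Q=0$ have $y,z,\zeta\in P$, and they evolve to $(y+s\zeta,z,\zeta)$. Therefore the contraction is a polynomial in $s$ with values in $\Lambda^dP$. It is nonzero at $s=0$, because $\mathcal A$ submerses to $SM$. The Jacobian $j_s$ is a constant multiple of its norm.
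\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We apply Lemma~\ref{lem:rec} three times. The first function is
\[
|\varpi'|^2=2\,|(1-\varpi)H\varpi|^2,
\]
which is Borel on $\Hh$ and continuous on $\mathcal A$. By Lemma~\ref{lem:W}, $\varpi$ is bounded and rational along each orbit, so $\varpi'\to0$. Hence $\varpi'=0$ on $\mathcal A$. An orbit starting in $\mathcal A$ stays there for a short time. By rationality, $I$ is therefore parallel along the entire orbit, and Lemma~\ref{lem:G} applies.

The other two functions are $|G|^2$ and $|GH\varpi|^2$, where $G$ is the inverse of $C$ as above. Along these orbits, they equal $\sum|Ga_i|^2$ and $\sum|(Ga_i)'|^2$ for a parallel orthonormal basis $\{a_i\}$ of $I$. By Lemma~\ref{lem:poly}, the first is a polynomial, so it is constant along almost every orbit. The second is then convex, so it too is constant along almost every orbit. Lemma~\ref{lem:poly} now gives $\J_wG=0$. Since $\J_w$ also vanishes on $\ker C$ and on $P$, we have $\J_w=0$. This holds almost everywhere on $\mathcal A$, and hence everywhere on $\mathcal A$.

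By Lemma~\ref{lem:sign}, $w\in\N$ for every $(v,e,w)\in\mathcal U$. As $\mathcal U$ is open, the vectors $w$ that occur with a given pair $(v,e)$ span $\ker E_e$. So \eqref{eq:count} gives $\dim\N\geq2k-n$ on a nonempty open subset of $M$. By analyticity $\Omega$ is dense, so $\nu\geq2k-n$. Theorem~\ref{thm:B} completes the proof.
\end{proof}

\end{document}
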